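\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
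\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Cohomology of involutive structures on nilmanifolds]{Invariant forms compute the finite-dimensional cohomology of involutive structures on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 22E25, 58J10. Secondary: 17B56, 22E27, 32V05}

\begin{abstract}
We show that, for an arbitrary left-invariant involutive structure on a compact nilmanifold, invariant forms compute the cohomology in a given bidegree if and only if that cohomology group is finite-dimensional. The case of complex structures is the recent theorem of Hasegawa--Sillari--Tomassini, of which we obtain an independent proof. We apply the result to elliptic structures, to the Kohn--Rossi cohomology of pseudoconcave CR nilmanifolds of any step and codimension, and to leafwise cohomology.
\end{abstract}

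\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, let $\Gamma\subset G$ be a lattice, and let $M=\Gamma\backslash G$. A \emph{left-invariant involutive structure} on $M$ is a complex subalgebra $\h\subseteq\g_\C$, viewed as a subbundle of $T_\C M$. It determines cohomology groups $H^{p,q}(M,\h)$. These are the de Rham groups if $\h=\g_\C$, the Dolbeault groups if $\g_\C=\h\oplus\bar\h$, and the Kohn--Rossi groups of a CR structure if $\h\cap\bar\h=0$. If $\h=\bar\h$, they are the leafwise cohomology groups of a foliation. The invariant forms make up a finite-dimensional subcomplex, and averaging shows that the resulting map
\[
\iota\colon H^{p,q}(\g,\h)\longrightarrow H^{p,q}(M,\h)
\]
is injective. We are concerned with its surjectivity.

For $\h=\g_\C$, surjectivity is Nomizu's theorem \cite{Nom54}. For complex structures it was conjectured for a long time, and was verified under additional assumptions in \cite{Sak76,CFGU00,CF01,FRR19}, among other works. Hasegawa, Sillari and Tomassini \cite[Theorem~1.1]{HST26} recently proved it for all complex structures. Their argument rests on the polynomial biholomorphism $G\cong\C^n$ of \cite{HRSTW26} and on the solution of the $\bar\partial$-equation on $\C^n$ with polynomial growth. Neither tool has a counterpart for a general $\h$, whose complex need not even be locally exact.

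Other structures have been treated in particular cases. Angella--Calamai--Kasuya \cite{ACK17} considered a class of generalized complex nilmanifolds. Flaminio--Forni \cite{FF07} and Cosentino--Flaminio \cite{CoF15} used Kirillov theory to describe the cohomology of nilflows and of abelian actions on Heisenberg manifolds. On compact Lie groups, the surjectivity of $\iota$ and the finiteness of the cohomology have been studied in \cite{Ara19,Jah19,JJNW26}.

Since the source of $\iota$ is finite-dimensional, surjectivity has an evident necessary condition. We prove that it is always sufficient.

\begin{theorem}\label{thm:main}
Let $M=\Gamma\backslash G$ be a compact nilmanifold, $\h\subseteq\g_\C$ any complex subalgebra, and $(p,q)$ any bidegree. Then
\[
\iota\colon H^{p,q}(\g,\h)\longrightarrow H^{p,q}(M,\h)
\]
is an isomorphism if and only if $H^{p,q}(M,\h)$ is finite-dimensional. For fixed $q$, this happens either for all $p$ with $0\le p\le\dim\g_\C/\h$ or for none of them.
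\end{theorem}

The Dolbeault cohomology of a compact complex manifold is finite-dimensional, so Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{HST26}. It requires no ellipticity, no compatibility between $\h$ and $\Gamma$, and no information in the other degrees.

We do not give an arithmetic test for finite-dimensionality. Any such test must involve the lattice: for $\h=\C(\partial_x+\alpha\partial_y)$ on $\R^2/\mathbb Z^2$ with $\alpha\in\R$, the group $H^{0,1}$ is finite-dimensional exactly when $\alpha$ is irrational and not a Liouville number. Nilpotency cannot be weakened to solvability, by Nakamura's examples \cite{Nak75}.

The proof uses the decomposition of $L^2(M)$ into the irreducible representations $\pi_\ell$, $\ell\in\g^*$, of Kirillov theory. If $\pi_\ell$ occurs, then so do $\pi_{2\ell},\pi_{3\ell},\dots$. The point is to show that a single non-invariant class produces infinitely many others. Write $\pi_\ell^\infty$ for the space of smooth vectors.

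\begin{theorem}\label{thm:scaling}
Let $G$ be a simply connected nilpotent Lie group, $\h\subseteq\g_\C$ a complex subalgebra, and $\ell\in\g^*$. If $H^q(\h,\pi_\ell^\infty)$ is finite-dimensional and nonzero, then $H^q(\h,\pi_{t\ell}^\infty)\ne0$ for every $t>0$.
\end{theorem}

For totally complex polarizations of flat orbits, cohomology of this kind was studied by Penney \cite{Pen80} and Rosenberg \cite{Ros80}. In Theorem~\ref{thm:scaling} there is no relation between $\h$ and $\ell$, and in general no automorphism of $G$ takes $\ell$ to $t\ell$.

We realize all the $\pi_{t\ell}^\infty$ on one Schwartz space $\cS(\R^k)$. The unipotent group $H=\exp\h$ then acts on $\C^k$, and suitable orbits $O$ carry simple modules $\cL_{O,t}$ over the Weyl algebra (Section~\ref{sec:model}). The analytic step (Theorem~\ref{thm:analytic}) shows, by a semialgebraic cell decomposition, that the groups $\Ext^j(\cL_{O,t},\cS(\R^k))$ do not depend on $t>0$. The algebraic step (Theorem~\ref{thm:algebraic}) singles out a set of orbits, independent of $t$, which we call discrete. Their $\Ext$ groups always contribute to $H^q(\h,\pi_{t\ell}^\infty)$, and what remains is either zero or infinite-dimensional.

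Combined with known finiteness theorems, Theorem~\ref{thm:main} applies to all elliptic structures (Corollary~\ref{cor:elliptic}) and gives a CR version of Nomizu's theorem.

\begin{theorem}[see Section~\ref{sec:CR}]\label{thm:CR}
Let $\h$ be a left-invariant CR structure on a compact nilmanifold $M$, of CR dimension $m$ and arbitrary codimension. If $\h$ is $r$-pseudoconcave, then invariant forms compute the Kohn--Rossi cohomology $H^{p,q}(M,\h)$ for all $p$ whenever $q<r$ or $q>m-r$. In particular, these groups do not depend on the lattice.
\end{theorem}

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The cohomology of an involutive structure}
Throughout, $m=\dim_\C\h$. Let $\mathcal I$ be the ideal of complex forms on $M$ generated by the annihilator of $\h$. The exterior derivative induces a differential on $\mathcal I^p/\mathcal I^{p+1}$, whose cohomology in degree $p+q$ is $H^{p,q}(M,\h)$, see \cite[Chapter~I]{Tre92}. In an invariant frame this is a Chevalley--Eilenberg complex. With $F^p\coloneqq\Lambda^p(\g_\C/\h)^*$, we have
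\[
H^{p,q}(M,\h)=H^q\big(\h,C^\infty(M)\otimes F^p\big),\qquad H^{p,q}(\g,\h)=H^q(\h,F^p).
\]
Let $C_0^\infty(M)$ be the space of functions of mean zero. Since $C^\infty(M)=\C\oplus C^\infty_0(M)$ as a $\g$-module, $\iota$ is injective and
\begin{equation}\label{eq:coker}
\operatorname{coker}\iota\cong H^q\big(\h,C_0^\infty(M)\otimes F^p\big).
\end{equation}

\begin{lemma}\label{lem:coeff}
Let $W$ be an $\h$-module and $F\ne0$ a finite-dimensional nilpotent $\h$-module. Then $H^q(\h,W\otimes F)$ is zero, respectively finite-dimensional, if and only if $H^q(\h,W)$ is.
\end{lemma}

\begin{proof}
Both properties pass to extensions and direct summands of the coefficient module. The module $W\otimes F$ is an iterated extension of copies of $W$. Conversely, $W\otimes F\otimes F^*$ is an iterated extension of copies of $W\otimes F$, and the trace splits off $W$ from it.
\end{proof}

\subsection{Rational modules}
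Let $H=\exp\h\subseteq G_\C$. We call an $\h$-module \emph{rational} if each vector is killed by a power of the augmentation ideal of $U(\h)$. Equivalently, it is a rational module for the unipotent group $H$. This class is closed under subquotients, extensions and direct sums. We shall often use that a nonzero rational module $N$ has $N^\h\ne0$.

Put $E\coloneqq\C[H]$. Direct sums of copies of $E$ are injective rational modules, and for $N$ rational $E\otimes N$ is such a sum \cite{Hoc61}. The polynomial Poincar\'e lemma gives
\begin{equation}\label{eq:E}
H^0(\h,E\otimes N)\cong N,\qquad H^i(\h,E\otimes N)=0\quad(i>0).
\end{equation}

\begin{lemma}\label{lem:artin}
Let $N$ be rational with $\dim N^\h<\infty$. For every $i\ge0$, the space $H^i(\h,N)$ is finite-dimensional, and if it vanishes then so does $H^{i+1}(\h,N)$.
\end{lemma}

\begin{proof}
The dual $E^*$ is the completion of $U(\h)$ at its augmentation ideal. It is Noetherian, because its associated graded ring is a quotient of $U(\operatorname{gr}\h)$, where $\operatorname{gr}\h$ is formed from the lower central series. Submodules of $E$ are determined by their annihilators in $E^*$, which are one-sided ideals. Hence $E$ is Artinian.

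Extend the identity of $N^\h$ to a map $N\to E\otimes N^\h$. It is injective, since its kernel has no invariants. Its cokernel $N'$ is Artinian, so $\dim N'^{\,\h}<\infty$, and $H^{i+1}(\h,N)\cong H^i(\h,N')$ for all $i\ge0$. Both assertions are clear for $i=0$ and follow by induction.
\end{proof}

\subsection{The spectrum of a nilmanifold}
For $\ell\in\g^*$ and a real polarization $\mathfrak p$ at $\ell$, the representation $\pi_\ell$ is induced from the character $\chi_\ell(\exp X)=e^{2\pi i\ell(X)}$ of $P=\exp\mathfrak p$. This gives a bijection between coadjoint orbits and classes of irreducible unitary representations \cite[Chapter~2]{CG90}.

\begin{fact}[Howe \cite{How71}, Richardson \cite{Ric71}]\label{fact:HR}
The space $L^2(M)$ is a Hilbert sum of irreducible representations. An irreducible representation occurs in it if and only if it is equivalent to some $\pi_\ell$, where $\ell$ has a polarization $\mathfrak p$ such that $P\cap\Gamma$ is a lattice in $P$ on which $\chi_\ell$ is trivial.
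\end{fact}

\section{The polynomial model of an irreducible representation}\label{sec:model}

In this section we fix $\ell$ and $\mathfrak p$, and introduce the Weyl algebra modules used in the rest of the paper.

\subsection{Kirillov's model}
Choose subalgebras $\mathfrak p=\g_0\subset\dots\subset\g_k=\g$ with $\g_j=\g_{j-1}\oplus\R X_j$. The map $\sigma(y)=\exp(y_1X_1)\cdots\exp(y_kX_k)$ identifies $\R^k$ with $P\backslash G$. Write $\sigma(y)g=\beta(y,g)\sigma(y\cdot g)$ with $\beta(y,g)\in P$, and set $\kappa(y,g)=2\pi i\,\ell(\log\beta(y,g))$. For $t>0$, the representation $\pi_{t\ell}$ acts on $L^2(\R^k)$ by
\[
(\pi_{t\ell}(g)u)(y)=e^{t\kappa(y,g)}u(y\cdot g),
\]
and its space of smooth vectors is $\cS(\R^k)$ \cite[Section~4.1]{CG90}.

All these maps are polynomial, so $(y,\tau)\cdot g=(y\cdot g,\tau+\kappa(y,g))$ extends to an algebraic action of $G_\C$ on $\C^k\times\C$. We restrict it to $H$ and write its generators as $v_\xi+a_\xi\partial_\tau$, $\xi\in\h$. Here $v_\xi$ is a polynomial vector field on $\C^k$ and $a_\xi\in R\coloneqq\C[y_1,\dots,y_k]$. Since $\g_{j-1}$ is an ideal of $\g_j$, the action is \emph{triangular}: $(y\cdot g)_j-y_j$ depends only on $g$ and $y_{j+1},\dots,y_k$.

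Let $\D$ be the Weyl algebra of polynomial differential operators on $\C^k$. For $t\in\C$ we have a Lie algebra homomorphism
\[
\mu_t\colon\h\longrightarrow\D,\qquad\mu_t(\xi)=v_\xi+ta_\xi.
\]
The action of $\h$ on $\D$ by commutators with $\mu_t$ is rational, since $\D$ is the quotient of the rational $H$-module $\D[\partial_\tau]$ by $\partial_\tau-t$. For a $\D$-module or a complex of $\D$-modules $V$, let $H_t^q(V)$ be the cohomology of the total Chevalley--Eilenberg complex $C^\bullet(\h,V)$, with $\h$ acting through $\mu_t$. Thus
\begin{equation}\label{eq:model}
H^q(\h,\pi_{t\ell}^\infty)=H^q_t\big(\cS(\R^k)\big),\qquad t>0.
\end{equation}
All $\Ext$ groups below are taken over $\D$. If $I\subseteq R$ is an ideal and $N$ is an $R$-module, $N[I]$ denotes the submodule killed by $I$. An ideal is \emph{stable} if it is preserved by all $v_\xi$.

\subsection{Orbits and their modules}
Part (a) of the next lemma is a form of the Chevalley--Rosenlicht theorem.

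\begin{lemma}\label{lem:orbit}
Let $O\subseteq\C^k$ be an $H$-orbit, with ideal $I_O\subset R$.
\begin{enumerate}
\item There are global polynomial coordinates $z_1,\dots,z_k$ with $O=\{z_1=\dots=z_c=0\}$ such that, writing $\partial_j=\partial/\partial z_j$ and $v_\xi=\sum_jv_\xi^j\partial_j$, the coefficient $v^j_\xi$ does not depend on $z_j$.
\item Either there is a polynomial $\phi(z_{c+1},\dots,z_k)$ with
\begin{equation}\label{eq:adm}
a_\xi+v_\xi\phi\in I_O\qquad\text{for all }\xi\in\h,
\end{equation}
or there are $r_i\in R$ and $\xi_i\in\h$ with $\sum r_iv_{\xi_i}=0$ and $\sum r_ia_{\xi_i}=1$ along $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $H$ acts on $\C^d\times\C$, commuting with translations of the last factor, and that $O'\subseteq\C^d$ is a closed orbit. The stabilizer of a point of $O'$ acts on the fiber through a homomorphism to $\C$, whose image is $0$ or $\C$. So an orbit above $O'$ either equals $O'\times\C$ or projects isomorphically to $O'$. In the second case it is the graph of a polynomial.

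Apply this successively to $y_k,\dots,y_1$. We find coordinates $z_j=y_j-\theta_j(y_{j+1},\dots,y_k)$, some of which cut out $O$. The action is still triangular in them, and renumbering gives (a).

Now apply it to $\tau$. If an orbit above $O$ is a graph $\tau=-\phi$, we get \eqref{eq:adm}. Otherwise the sections $(v_\xi,a_\xi)$ generate the bundle $TO\oplus\C$ on the affine variety $O$, and $(0,1)$ is a combination of them with regular coefficients.
\end{proof}

We call $O$ \emph{admissible} if \eqref{eq:adm} holds. In that case we fix $z$ and $\phi$, and set
\[
T_j=\begin{cases}z_j,&j\le c,\\ \partial_j-t\,\partial_j\phi,&j>c,\end{cases}
\qquad\qquad
\cL_{O,t}\coloneqq\D\Big/\sum_{j=1}^k\D T_j.
\]
The $T_j$ are the commuting half of a system of Weyl generators of $\D$. Hence $\cL_{O,t}$ is simple, and $\Ext^\bullet(\cL_{O,t},V)$ is the cohomology of the Koszul complex of $T_1,\dots,T_k$ on $V$. The ideal $I_O$ acts locally nilpotently on $\cL_{O,t}$.

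\begin{lemma}\label{lem:L}
Let $t\ne0$, and let $\h$ act through $\mu_t$.
\begin{enumerate}
\item Each $\cL_{O,t}$ is rational.
\item $\Ext^j(\cL_{O,t},\cL_{O',t})$ is $\C$ if $O=O'$ and $j=0$, and vanishes otherwise.
\item Every nonzero rational $\D$-module $N$ with $\dim N^\h<\infty$ contains some $\cL_{O,t}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be any orbit, and let $n$ be an element of a $\D$-module with $I_On=0$. For $j\le c$, the coefficient $v_\xi^j$ lies in $I_O$ and commutes with $\partial_j$. Therefore
\begin{equation}\label{eq:action}
\mu_t(\xi)n=\sum_{j>c}v_\xi^j\partial_jn+ta_\xi n.
\end{equation}
The vectors $\partial_jn$ with $j>c$ are again killed by $I_O$. If $O$ is admissible, the right-hand side equals $\sum_{j>c}v_\xi^jT_jn$.

(a) By \eqref{eq:action} the class of $1$ is $\h$-invariant. So $\cL_{O,t}$ is a quotient of $\D$ with the commutator action.

(b) For $O=O'$, the Koszul complex is isomorphic to the polynomial de Rham complex of $\C^k$. For $O\ne O'$, choose $f\in I_O$ with $1-f\in I_{O'}$. It acts invertibly on $\cL_{O',t}$, so the Koszul complex of $z_1,\dots,z_c$ on this module is already acyclic.

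(c) Let $I$ be maximal among the stable ideals with $N[I]\ne0$. The space $N[I]^\h$ is nonzero and finite-dimensional, so each $f\in(R/I)^\h$ has an eigenvalue $\lambda$ on it. Maximality forces $f=\lambda$. Every nonzero stable ideal of $R/I$ contains a nonzero invariant, and is therefore the unit ideal. Taking an orbit $O$ in the zero set of $I$, we conclude that $I=I_O$.

Choose $0\ne n\in N[I_O]^\h$. The second alternative of Lemma~\ref{lem:orbit}(b) would give $tn=0$ by \eqref{eq:action}, so $O$ is admissible. Since the $v_\xi$ generate $TO$, it follows that $T_jn=0$ for all $j$. Thus $\D n\cong\cL_{O,t}$.
\end{proof}

\subsection{Duality}
The algebraic dual $V^*$ of a bounded complex of $\D$-modules is again such a complex, by formal transposition of operators. The fields $v_\xi$ and $\partial_j$ are divergence-free. So transposition takes $\mu_{-t}$ to $-\mu_t$ and, up to sign, exchanges the operators $T_j$ for $-t$ and for $t$. Poincar\'e duality for the unimodular algebra $\h$ and self-duality of Koszul complexes give
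\begin{equation}\label{eq:dual}
H_{-t}^j(V^*)\cong H_t^{m-j}(V)^*,\qquad
\Ext^j(\cL_{O,-t},V^*)\cong\Ext^{k-j}(\cL_{O,t},V)^*.
\end{equation}
Tensor-Hom adjunction also gives $\Ext^j(V,W^*)\cong\Ext^j(W,V^*)$.

\section{Scale invariance of Schwartz solutions}\label{sec:analytic}

The only property of the Schwartz space that we need is the following.

\begin{theorem}\label{thm:analytic}
For every admissible orbit $O$ and every $j$, the vector spaces $\Ext^j(\cL_{O,t},\cS(\R^k))$ with $t>0$ are isomorphic to one another.
\end{theorem}

When $O=\C^k$, the complex in question is a Witten complex with polynomial phase. The topological nature of its tempered cohomology was established by Farber and Shustin \cite{FS00}. For a general orbit, the real locus $O\cap\R^k$ may be singular. We deal with this by a d\'evissage of tempered distributions, a method due to Kashiwara \cite{Kas84}.

\subsection{Tempered distributions on semialgebraic sets}
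We work on $\R^{1+k}$, with coordinates $(x,y)$. For an open semialgebraic set $\Omega$, let $\cS'(\Omega)$ be the space of restrictions to $\Omega$ of tempered distributions. The following properties go back to \L ojasiewicz.

\begin{fact}[{see \cite[Sections~4 and~5]{AG08}}]\label{fact:temp}
The spaces $\cS'(\Omega)$ satisfy the sheaf axioms for finite open semialgebraic covers. They are preserved by Nash diffeomorphisms and by multiplication by Nash functions on $\Omega$.
\end{fact}

For a locally closed semialgebraic set $Z$, choose $\Omega$ containing $Z$ as a closed subset. Let $\cS'_Z\subseteq\cS'(\Omega)$ consist of the distributions supported in $Z$. By the sheaf property, it does not depend on $\Omega$. If $Z'\subseteq Z$ is closed and semialgebraic, the sequence
\begin{equation}\label{eq:support}
0\longrightarrow\cS'_{Z'}\longrightarrow\cS'_Z\longrightarrow\cS'_{Z\setminus Z'}\longrightarrow0
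\end{equation}
is exact. It splits if $Z'$ is also open in $Z$.

Fix $t_1,t_2>0$, and put $w_0(x)=t_1x$ and $w(x)=\log(e^{t_1x}+e^{t_2x})$. Both functions have first derivative at least $\varepsilon=\min(t_1,t_2)$, and their derivatives of positive order are bounded. The function $e^{w_0-w}$ is bounded together with its derivatives. We can thus define modules over the Weyl algebra of $\C^{1+k}$ by
\[
Q_Z\coloneqq e^{w(x)}\cS'_Z\big/e^{w_0(x)}\cS'_Z.
\]
We write $\DR(V)$ for the de Rham complex of such a module $V$. It is the Koszul complex of all the partial derivatives, in any system of polynomial coordinates.

\begin{lemma}\label{lem:Q}
The complex $\DR(Q_Z)$ is acyclic for every locally closed semialgebraic set $Z$.
\end{lemma}

\begin{proof}
Call $Z$ \emph{good} if the assertion holds for it. The sequence \eqref{eq:support} induces an exact sequence of the modules $Q$. So if two of $Z'$, $Z$, $Z\setminus Z'$ are good, the third is good as well. Semialgebraic subsets of a good set that are both open and closed in it are good. If $x$ is bounded on $Z$, then $Q_Z=0$.

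First let $Z=\R\times L$, where $L\subseteq\R^k$ is a linear subspace. The operator $-\partial_x+w'(x)$ on $\cS(\R^{1+k})$ has the inverse
\[
u\longmapsto\int_0^\infty e^{w(x)-w(x+s)}u(x+s,y)\,ds.
\]
This is continuous on $\cS$, since the kernel and its $x$-derivatives are $O(e^{-\varepsilon s})$ uniformly in $x$. It commutes with multiplication by functions of $y$. By transposition, $\partial_x$ is bijective on $e^w\cS'_Z$. The same holds for $w_0$, so $Z$ is good.

Removing from $\R\times L$ the fibers over the endpoints of an open interval $J$, we see that $J\times L$ is good.

Next let $C$ be a cell of a cylindrical decomposition into Nash cells, with $x$ as first coordinate \cite[Chapters~2 and~9]{BCR98}. If $x$ is constant on $C$, then $C$ is good. Otherwise $J=x(C)$ is an open interval. There is then a Nash diffeomorphism from an open semialgebraic neighborhood of $C$ onto $J\times\R^k$ which preserves $x$ and takes $C$ to some $J\times L$. It is built one coordinate at a time. The functions defining the next graph or band are extended by the linear retraction in the chart already constructed. One then subtracts the function defining the graph, or maps the intervals of the band onto $\R$. By Fact~\ref{fact:temp}, $C$ is good.

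Finally, we use induction on $d=\dim Z$. Decompose $Z$ into cells, and let $C_1,\dots,C_r$ be those of dimension $d$. Let $B$ be the closure of the union of the other cells and of the frontiers $\overline{C_i}\setminus C_i$. Then $\dim B<d$, so $Z\cap B$ and $C_i\cap B$ are good. Hence each $C_i\setminus B$ is good. These sets partition $Z\setminus B$ into open and closed pieces. Therefore $Z\setminus B$ is good, and so is $Z$.
\end{proof}

\subsection{From de Rham complexes to Koszul complexes}
Let $z_0,\dots,z_k$ be polynomial coordinates on $\C^{1+k}$. Denote by $\Kos(V)$ the Koszul complex of $z_0,\dots,z_c,\partial_{c+1},\dots,\partial_k$ on a module $V$ over the Weyl algebra.

\begin{lemma}\label{lem:cech}
If $\DR(V[1/g])$ is acyclic for every nonzero polynomial $g$, then $\Kos(V)$ is acyclic.
\end{lemma}

\begin{proof}
Let $\check V=[V\to\bigoplus_{j\le c}V[1/z_j]\to\cdots]$ be the extended \v Cech complex of $z_0,\dots,z_c$. By assumption $\DR(\check V)$ is acyclic. Also, $\Kos(\check V)\to\Kos(V)$ is a quasi-isomorphism, because some $z_j$ with $j\le c$ is invertible on each summand other than $V$.

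Let $W$ be the total Koszul complex of $\partial_{c+1},\dots,\partial_k$ on $\check V$. Its cohomology groups are modules over the Weyl algebra in $z_0,\dots,z_c$, on which these variables act locally nilpotently. By Kashiwara's equivalence \cite[Theorem~1.6.1]{HTT08}, they are free over $\C[\partial_0,\dots,\partial_c]$. The highest nonzero one would therefore contribute to the cohomology of $\DR(\check V)$. So $W$ is acyclic, and hence $\Kos(\check V)$ is acyclic.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:analytic}}
Let $f$ be the real polynomial $\operatorname{Re}\phi|_{\R^k}$. Multiplication by $e^{it\operatorname{Im}\phi}$ is an automorphism of $\cS(\R^k)$. Conjugating by $e^{t\phi}$, we see that the $\Ext$ groups are computed by the Koszul complex of $z_1,\dots,z_c,\partial_{c+1},\dots,\partial_k$ on $e^{-tf}\cS(\R^k)$.

Add the coordinate $z_0=x-f(y)$. Restriction to the graph of $f$ gives an exact sequence
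\[
0\longrightarrow e^{-tx}\cS(\R^{1+k})\xrightarrow{\ z_0\ }e^{-tx}\cS(\R^{1+k})\longrightarrow e^{-tf}\cS(\R^k)\longrightarrow0,
\]
compatible with $z_j$ and $\partial/\partial z_j$ for $j\ge1$. The $\Ext$ groups are thus the cohomology of $\Kos(e^{-tx}\cS)$, where $\cS=\cS(\R^{1+k})$. Since $w$ is symmetric in $t_1$ and $t_2$, it suffices to show that the inclusion
\[
\Kos(e^{-w}\cS)\longrightarrow\Kos(e^{-w_0}\cS)
\]
is a quasi-isomorphism.

Its cone is a bounded complex of Fr\'echet spaces. By the closed range and Hahn--Banach theorems, it is exact if its topological dual is exact. Up to a shift, that dual is quasi-isomorphic to $\Kos(Q)$, where $Q=Q_{\R^{1+k}}$.

Let $g\ne0$ be a complex polynomial, and put $\Omega_g=\{g\ne0\}\subseteq\R^{1+k}$. By Fact~\ref{fact:temp}, $g$ is invertible on $\cS'(\Omega_g)$. A tempered distribution has finite order, so if it vanishes on $\Omega_g$ it is killed by a power of $g$. Hence $\cS'[1/g]=\cS'(\Omega_g)$ and $Q[1/g]=Q_{\Omega_g}$. By Lemmas~\ref{lem:Q} and~\ref{lem:cech}, $\Kos(Q)$ is acyclic. \qed

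\section{From Lie algebra cohomology to discrete orbits}\label{sec:algebraic}

We call an admissible orbit $O$ \emph{discrete} if $H^0_t(\cL_{O,t})$ is finite-dimensional for some $t\ne0$. The result of this section is purely algebraic.

\begin{theorem}\label{thm:algebraic}
Let $t\in\C\setminus\{0\}$.
\begin{enumerate}
\item If $O$ is discrete, then $H^i_t(\cL_{O,t})\ne0$ if and only if $0\le i\le m-k$.
\item For every $\D$-module $V$ and every $q$, there is an injective linear map
\[
\bigoplus_{O\ \mathrm{discrete}}\ \bigoplus_{i+j=q}H^i_t(\cL_{O,t})\otimes\Ext^j(\cL_{O,t},V)\longrightarrow H_t^q(V)
\]
whose cokernel is either zero or infinite-dimensional.
\end{enumerate}
\end{theorem}

We first show that discreteness can be tested at any $t\ne0$. We then replace $V$ by a complex with rational cohomology. Finally, a duality theorem splits off the discrete orbits from this complex.

\subsection{Independence of the parameter}

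\begin{proposition}\label{prop:discrete}
If $O$ is discrete, then $H^0_t(\cL_{O,t})$ is finite-dimensional for every $t\ne0$.
\end{proposition}

\begin{proof}
Assume finiteness at $t_0\ne0$. Put $\cL=\cL_{O,0}$ and $b_\xi=a_\xi+v_\xi\phi\in I_O$. Conjugation by $e^{t\phi}$ identifies $\cL_{O,t}$ with the $R$-module $\cL$, on which $\xi$ acts by $v_\xi+tb_\xi$.

Regard $t$ as a variable and let $\Lambda=\C[t,t^{-1}]$. For a stable ideal $I$, define
\[
D(I)=\Hom_\C(\cL[I],\Lambda),\qquad L_\xi u=u\circ v_\xi+t\,u\circ b_\xi,\qquad N(I)=D(I)\Big/\sum_\xi L_\xi D(I).
\]
For $t_1\ne0$, the space $N(I)/(t-t_1)N(I)$ is the dual of $\cL_{O,t_1}[I]^\h$. It is therefore enough to prove that $N(0)$ is finitely generated over $\Lambda$. Suppose not, and let $I$ be maximal among the stable ideals for which $N\coloneqq N(I)$ is not finitely generated. Put $S=R/I$.

\smallskip
\textbf{The ideal $I$ is prime and $I\subsetneq I_O$.}
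If $I\not\subseteq I_O$, then $I+I_O=R$ and $\cL[I]=0$, which is excluded. On $\cL[I_O]\cong\C[O]$ the $b_\xi$ vanish and the only invariants are the constants. So $N(I_O)=\Lambda$, and $I\ne I_O$.

For $0\ne s\in S^\h$, dualizing $0\to\cL[I+(s)]\to\cL[I]\xrightarrow{s}\cL[I]$ gives $N/sN=N(I+(s))$. This is finitely generated by maximality. If $ss'=0$ for another nonzero invariant $s'$, then $sN$ is a quotient of $N/s'N$, and $N$ is finitely generated. So $S^\h$ is a domain. The minimal primes of $S$ are stable, and a product of their powers is zero. They cannot all contain a nonzero invariant, so one of them is zero.

\smallskip
\textbf{Passing to power series.}
Let $s$ be a nonzero invariant in $I_O/I$. Such elements exist, and they act locally nilpotently on $\cL[I]$. Every series $\sum_nu_n\circ s^n$ with $u_n\in D(I)$ is then pointwise finite. Hence $D(I)$ is a $\Lambda[[s]]$-module, and the $L_\xi$ are $\Lambda[[s]]$-linear.

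Choose finitely many $e_i\in D(I)$ that generate $N/sN$, and a basis $\xi_j$ of $\h$. Every $u\in D(I)$ can be written as $\sum\lambda_ie_i+\sum L_{\xi_j}u_j+su'$ with $\lambda_i\in\Lambda$. Iterating and summing the series, we find that the $e_i$ generate $N$ over $\Lambda[[s]]$.

We shall find $s$ such that $N[1/s]=0$. A power of $s$ then kills $N$, so $N$ is finitely generated over $\Lambda$, which is a contradiction.

Let $Y$ be the zero set of $I$. After replacing $\tau$ by $\tau+\phi$, the action of $H$ on $Y\times\C$ has generators $\tilde v_\xi=v_\xi+b_\xi\partial_\tau$. There are two cases.

\smallskip
\textbf{Case 1: $S[\tau]^\h\not\subseteq S$.}
Differentiating in $\tau$, we obtain an invariant $s\tau+\psi$ with $s,\psi\in S$ and $s\ne0$. Thus $s\in S^\h$ and $sb_\xi+v_\xi\psi=0$. After multiplying by a nonzero invariant, we may assume $s\in I_O/I$. The operator
\[
\nabla u=s\,\partial_tu+u\circ\psi
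\]
on $D(I)$ satisfies $[\nabla,L_\xi]u=u\circ(sb_\xi+v_\xi\psi)=0$, so it acts on $N$. It plays the role of a Gauss--Manin connection. By the Leibniz rule, the annihilator $\mathfrak a\subseteq\Lambda((s))$ of $N[1/s]$ is preserved by $\partial_t$.

The space $N/(t-t_0)N$ is dual to a finite-dimensional space on which $s$ is nilpotent. So $N[1/s]=(t-t_0)N[1/s]$, and the determinant trick gives $\mathfrak a\ne0$. The image of $\mathfrak a\cap\Lambda[[s]]$ modulo $s$ is a nonzero ideal of $\Lambda$ preserved by $\partial_t$, so it contains $1$. Thus $\mathfrak a$ contains a unit, and $N[1/s]=0$.

\smallskip
\textbf{Case 2: $S[\tau]^\h\subseteq S$.}
An invariant rational function on $Y\times\C$ is a quotient of regular invariants, because its ideal of denominators is stable. So it is killed by $\partial_\tau$. Rational invariants separate generic orbits \cite{Ros56}, and therefore $\partial_\tau$ is tangent to the generic orbit. Since the $\tilde v_\xi$ do not depend on $\tau$, the stable ideal
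\[
\Big\{r\in S\ :\ r\partial_\tau\in\textstyle\sum_\xi S\tilde v_\xi\Big\}
\]
is nonzero. It contains a nonzero invariant $s$, which we may take in $I_O/I$. Choose $r_i\in R$ and $\xi_i\in\h$ such that $\sum r_ib_{\xi_i}=s$ on $Y$ and the vector field $\nu=\sum r_iv_{\xi_i}$ vanishes along $Y$.

The coefficients of $\nu$ lie in $I$, so $\nu$ acts on $\cL[I]$ as multiplication by $-\dv\nu$. We claim that $\dv\nu\in I$. At a smooth point $y\in Y$, the Jacobian matrix of $\nu$ kills $T_yY$. Modulo $T_yY$ it agrees with the Jacobian matrix of $v_\eta$, where $\eta=\sum r_i(y)\xi_i$, because all $v_{\xi_i}(y)$ are tangent to $Y$. The latter matrix is nilpotent by triangularity. The trace is therefore zero, which proves the claim.

It follows that $\sum_iL_{\xi_i}(u\circ r_i)=ts\,u$ for every $u\in D(I)$. Hence $sN=0$.
\end{proof}

\subsection{Rational approximation}
From now on $t\ne0$, and we work in the derived category of $\D$-modules. A complex $C$ is \emph{rational} if its cohomology modules $\cH^j(C)$ are rational under $\mu_t$.

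The following construction is the standard complex for Zuckerman's functor. Put $K(C)=C^\bullet(\h,E\otimes C)$, using right translations on $E$. Left translations make $K(C)$ a complex of rational $H$-modules. Its terms are direct sums of copies of $E$, and $K(C)^\h=C^\bullet(\h,C)$. If $C$ is rational, then $\cH^j(K(C))\cong\cH^j(C)$ by \eqref{eq:E}. No boundedness is needed for this, since the Chevalley--Eilenberg complex has finite length. As $E$ is a union of finite-dimensional nilpotent modules, we obtain
\begin{equation}\label{eq:nak}
H^j_t(C)=0\ \Longrightarrow\ \cH^j(C)=0\qquad\text{for $C$ rational.}
\end{equation}

\begin{lemma}\label{lem:approx}
Every bounded complex $V$ admits a morphism $C\to V$ from a bounded rational complex that induces isomorphisms on $H_t^\bullet$ and on $\Ext^\bullet(B,-)$ for every rational complex $B$.
\end{lemma}

\begin{proof}
We have $H_t^\bullet(V)=\Ext^\bullet(\mathcal P,V)$ for the finite free complex $\mathcal P=\D\otimes\Lambda^\bullet\h$ representing $\D\otimes^{L}_{U(\h)}\C$. By Cartan's homotopy formula, left multiplication by $\mu_t(\xi)$ is homotopic to the adjoint action of $\xi$ on $\D\otimes\Lambda^\bullet\h$. So $\mathcal P$ is rational, as is every object of the localizing subcategory $\mathcal T$ that it generates.

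By cellular approximation \cite{DG02}, every complex $V$ admits a morphism $C\to V$ with $C\in\mathcal T$ whose cone $X$ satisfies $\Ext^\bullet(B,X)=0$ for all $B\in\mathcal T$. In particular $H^\bullet_t(X)=0$. If $V$ is rational, then $X=0$ by \eqref{eq:nak}, so $\mathcal T$ contains all rational complexes. If $V$ is bounded, then $C$ has bounded cohomology by \eqref{eq:nak}.
\end{proof}

We call $C$ the \emph{rational approximation} of $V$. A bounded complex $V$ is \emph{diffuse} at $t$ if $\Ext^\bullet(\cL_{O,t},V)=0$ for every discrete orbit $O$. In that case its rational approximation is diffuse at $t$, and $V^*$ is diffuse at $-t$ by \eqref{eq:dual}.

\begin{lemma}\label{lem:extreme}
If $V$ is diffuse at $t$ and $H_t^\bullet(V)\ne0$, then the first and the last nonzero groups $H^j_t(V)$ are infinite-dimensional.
\end{lemma}

\begin{proof}
We may assume that $V$ is rational. Let $N=\cH^j(V)$ be its first nonzero cohomology module. The first nonzero group is then $H^j_t(V)=N^\h$. If it is finite-dimensional, $N$ contains some $\cL_{O,t}$ by Lemma~\ref{lem:L}(c), and $O$ is discrete. But then $\Ext^j(\cL_{O,t},V)=\Hom(\cL_{O,t},N)\ne0$, a contradiction. For the last group, apply this to $V^*$ at $-t$.
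\end{proof}

The next lemma will let us reach the intermediate degrees.

\begin{lemma}\label{lem:trunc}
Let $C$ be bounded and rational, with $\dim H^q_t(C)<\infty$, and let $C_{\le q}$ be its canonical truncation. Then $H^q_t(C_{\le q})\cong H_t^q(C)$, and $H^j_t(C_{\le q})$ is finite-dimensional for all $j\ge q$.
\end{lemma}

\begin{proof}
The cone of $C_{\le q}\to C$ has $H^j_t=0$ for $j\le q$, which gives the first assertion.

Write $K=K(C)$ and $Z=\ker(d\colon K^q\to K^{q+1})$. The complex $K(C_{\le q})$ is quasi-isomorphic to $[\cdots\to K^{q-1}\to Z]$ as a complex of rational modules. The terms of $K$ and of $K(C_{\le q})$ are $\h$-acyclic. Taking $\h$-cohomology, we get
\[
H^j_t(C_{\le q})\cong H^{j-q}(\h,Z),\qquad j>q.
\]
Choose a subspace $W\subseteq(K^{q-1})^\h$ that $d$ maps isomorphically onto the coboundaries of $C^q(\h,C)$. Then $d$ is injective on $E\otimes W\subseteq K^{q-1}$, since it is injective on invariants. The image is an injective module, so $Z=d(E\otimes W)\oplus Z'$, and $Z'^{\,\h}\cong H^q_t(C)$. For $i>0$, the space $H^i(\h,Z)=H^i(\h,Z')$ is finite-dimensional by Lemma~\ref{lem:artin}.
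\end{proof}

\subsection{Duality for discrete orbits}

\begin{proposition}\label{prop:serre}
Let $O$ be discrete and let $C$ be a bounded rational complex. For all $i$,
\[
H^i_t(\cL_{O,t})\cong H_{-t}^{m-k-i}(\cL_{O,-t})^*,\qquad
\Ext^i(C,\cL_{O,t})\cong\Ext^{-i}(\cL_{O,t},C)^*.
\]
\end{proposition}

\begin{proof}
Let $W=(\cL_{O,-t})^*$. By \eqref{eq:dual} and Lemma~\ref{lem:L}(b), $\Ext^j(\cL_{O',t},W)$ is $\C$ for $O'=O$ and $j=k$, and is zero otherwise. So there is a nonzero morphism $\cL_{O,t}[-k]\to W$, and its cone $X$ is diffuse.

By Proposition~\ref{prop:discrete} and Lemma~\ref{lem:artin}, both $H_t^\bullet(\cL_{O,t})$ and $H_{-t}^\bullet(\cL_{O,-t})$ are finite-dimensional. Hence $H^\bullet_t(X)$ is finite-dimensional, and it vanishes by Lemma~\ref{lem:extreme}. Thus $H_t^i(\cL_{O,t})\cong H_t^{i+k}(W)$, and \eqref{eq:dual} gives the first isomorphism.

By \eqref{eq:nak}, the rational approximation of $X$ is zero, so $\Ext^\bullet(C,X)=0$. Therefore
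\[
\Ext^i(C,\cL_{O,t})\cong\Ext^{i+k}(C,W)\cong\Ext^{i+k}(\cL_{O,-t},C^*)\cong\Ext^{-i}(\cL_{O,t},C)^*.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:diffuse}
If $C$ is rational and diffuse at $t$, then each $H^q_t(C)$ is either zero or infinite-dimensional.
\end{corollary}

\begin{proof}
For $O$ discrete and $N$ a rational $\D$-module, Proposition~\ref{prop:serre} gives $\Ext^i(\cL_{O,t},N)=0$ for $i>0$. Hence $\Ext^j(\cL_{O,t},B)=\Hom(\cL_{O,t},\cH^j(B))$ for every bounded rational complex $B$. It follows that $C_{\le q}$ is diffuse. If $0<\dim H^q_t(C)<\infty$, then by Lemma~\ref{lem:trunc} the last nonzero group $H^j_t(C_{\le q})$ has $j\ge q$ and is finite-dimensional. This contradicts Lemma~\ref{lem:extreme}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algebraic}}
(a) We have $H^0_{-t}(\cL_{O,-t})\ne0$. By Proposition~\ref{prop:serre}, the last nonzero group $H^i_t(\cL_{O,t})$ occurs at $i=m-k$. By Lemma~\ref{lem:artin}, none of the groups with $0\le i\le m-k$ vanishes.

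(b) Let $C$ be the rational approximation of $V$. Since $\Ext^j(\cL_{O,t},C)=\Ext^j(\cL_{O,t},V)$, evaluation defines a morphism
\[
C_d\coloneqq\bigoplus_{O\ \mathrm{discrete}}\ \bigoplus_{j=0}^k\cL_{O,t}[-j]\otimes\Ext^j(\cL_{O,t},V)\longrightarrow C.
\]
Its cone $C'$ is bounded and rational. It is diffuse by Lemma~\ref{lem:L}(b), because Koszul complexes commute with direct sums. By Proposition~\ref{prop:serre}, every morphism from $C'$ to a shift of $\cL_{O,t}$, with $O$ discrete, is zero. Since $H_t^\bullet$ commutes with direct sums, the connecting morphism $C'\to C_d[1]$ induces zero on $H^\bullet_t$. We obtain an exact sequence
\[
0\longrightarrow H^q_t(C_d)\longrightarrow H^q_t(V)\longrightarrow H^q_t(C')\longrightarrow0,
\]
and Corollary~\ref{cor:diffuse} applies to the last term. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:scaling}}\label{sec:proof}

We first put together Sections~\ref{sec:analytic} and~\ref{sec:algebraic}. The lattice enters only afterwards.

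\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
Let $V=\cS(\R^k)$. By \eqref{eq:model}, we have $0<\dim H^q_1(V)<\infty$. So the map of Theorem~\ref{thm:algebraic}(b) is an isomorphism at $t=1$. Hence there are a discrete orbit $O$ and an integer $0\le i\le m-k$ with $\Ext^{q-i}(\cL_{O,1},V)\ne0$.

For $t>0$, Theorems~\ref{thm:analytic} and~\ref{thm:algebraic}(a) show that $H^i_t(\cL_{O,t})\otimes\Ext^{q-i}(\cL_{O,t},V)\ne0$. This space embeds in $H^q_t(V)=H^q(\h,\pi_{t\ell}^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:coker} and Lemma~\ref{lem:coeff}, it suffices to show that $H^q(\h,C_0^\infty(M))$ vanishes whenever it is finite-dimensional. Assume that it is finite-dimensional.

Decompose the orthogonal complement of the constants in $L^2(M)$ into nontrivial irreducible subspaces $V_1,V_2,\dots$. The smooth vectors of $L^2(M)$ are the smooth functions, and the orthogonal projections onto the $V_\nu$ commute with $U(\g)$. Each finite sum of the $V_\nu^\infty$ is therefore a direct summand of the $\h$-module $C_0^\infty(M)$. So $H^q(\h,V_\nu^\infty)$ is finite-dimensional for every $\nu$, and is zero for all but finitely many $\nu$.

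Suppose that one of these groups is nonzero. Write $V_\nu\cong\pi_\ell$ with $\ell\ne0$ as in Fact~\ref{fact:HR}. The same polarization shows that $\pi_{j\ell}$ occurs in $L^2(M)$ for every integer $j\ge1$. These representations are nontrivial and pairwise inequivalent, since the coadjoint action is unipotent and cannot rescale $\ell$. By Theorem~\ref{thm:scaling}, all of them have nonzero $H^q$. This is a contradiction, so $H^q(\h,V^\infty_\nu)=0$ for all $\nu$.

The expansion of a function in $C^\infty_0(M)$ along the $V_\nu$ converges in $L^2$ together with all invariant derivatives, and hence in $C^\infty$. Every $q$-cocycle is thus a limit of coboundaries. The coboundaries form a continuous image of a Fr\'echet space, of finite codimension in the Fr\'echet space of cocycles. By the open mapping theorem they are closed. Hence $H^q(\h,C_0^\infty(M))=0$.
\end{proof}

\section{Consequences and applications}\label{sec:consequences}

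We now apply Theorem~\ref{thm:main} to three classes of involutive structures.

\subsection{Elliptic structures}
The structure $\h$ is \emph{elliptic} if $\h+\bar\h=\g_\C$. Such structures are the invariant transversely holomorphic foliations of $M$.

\begin{corollary}\label{cor:elliptic}
If $\h$ is elliptic, then $\iota$ is an isomorphism in every bidegree and for every lattice.
\end{corollary}

\begin{proof}
A nonzero real covector has nonzero restriction to $\h$, and the symbol of the differential is the wedge product with this restriction. So the complex is elliptic, and its cohomology is finite-dimensional.
\end{proof}

The two extreme cases $\h=\g_\C$ and $\h\cap\bar\h=0$ are the theorems of \cite{Nom54} and \cite{HST26}, respectively.

\subsection{CR structures}\label{sec:CR}
Suppose that $\h\cap\bar\h=0$. A covector $\lambda\in\g^*$ is \emph{characteristic} if it vanishes on $\h$. Its Levi form is the Hermitian form $Z\mapsto i\lambda([Z,\bar Z])$ on $\h$. The structure is \emph{$r$-pseudoconcave} if the Levi form of every nonzero characteristic covector has at least $r$ positive and $r$ negative eigenvalues.

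\begin{proof}[Proof of Theorem~\ref{thm:CR}]
By the subelliptic estimates of Hill and Nacinovich \cite{HN96}, a compact abstract $r$-pseudoconcave CR manifold of CR dimension $m$ has finite-dimensional groups $H^{p,q}$ for $q<r$ and for $q>m-r$. Now apply Theorem~\ref{thm:main}.
\end{proof}

The hypothesis can be met with arbitrarily large step, codimension and $r$.

\begin{example}
Fix $d\ge1$ and $n\ge d+2$. Let $\mathfrak n$ be the algebra of strictly upper triangular complex $n\times n$ matrices, with matrix units $e_{ij}$, and let $\g$ be its underlying real Lie algebra. The unipotent matrices with entries in the Gaussian integers form a lattice. Write $\g_\C=\mathfrak n\oplus\bar{\mathfrak n}$ and set
\[
\mathfrak a=\langle e_{1i}:2\le i\le n-d\rangle,\qquad
\mathfrak b=\langle e_{ij}:2\le i<j\le n\rangle,\qquad
\h=\mathfrak a\oplus\bar{\mathfrak b}.
\]
This is a CR structure of codimension $2d$ on a group of step $n-1$.

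The characteristic covectors are $\lambda+\bar\lambda$, where $\lambda\in\mathfrak n^*$ vanishes on $\mathfrak a+\mathfrak b$. The Levi form at $a+\bar b$ is $-2\operatorname{Im}\lambda([a,b])$. If $\lambda\ne0$, then $\lambda(e_{1j})\ne0$ for some $j>n-d$. Since $[e_{1i},e_{i'j}]=\delta_{ii'}e_{1j}$ for $2\le i,i'\le n-d$, the pairing $\lambda([a,b])$ has rank $n-d-1$. The structure is therefore $(n-d-1)$-pseudoconcave.
\end{example}

\subsection{Homogeneous foliations}
Let $\mathfrak l\subseteq\g$ be a real subalgebra, and let $\mathcal F$ be the foliation of $M$ by the orbits of $\exp\mathfrak l$. Its leafwise de Rham cohomology with complex coefficients is $H^q(\mathcal F)=H^{0,q}(M,\mathfrak l_\C)$. Theorem~\ref{thm:main} then takes the following form.

\begin{corollary}
In each degree $q$, either the inclusion of invariant forms induces an isomorphism $H^q(\mathfrak l;\C)\cong H^q(\mathcal F)$, or $H^q(\mathcal F)$ is infinite-dimensional.
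\end{corollary}

\end{document}
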